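\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\LSI}{\operatorname{LSI}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Logarithmic Sobolev inequalities for the Kac evolution]{Logarithmic Sobolev inequalities for the Kac evolution far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Kac's collision process on an arbitrary network of particles, either isolated or driven by reservoirs at different temperatures. For local Maxwellian initial states, and for many non-Gaussian ones, we show that the solution of the master equation satisfies a logarithmic Sobolev inequality and a Brascamp-Lieb inequality at all times. The same holds for the non-equilibrium steady state. The constants do not depend on the time, the number of particles, the geometry or the collision rates, and the temperature differences need not be small. This covers the Kipnis-Marchioro-Presutti model on any graph and harmonic crystals with conservative noise, whose steady states have long range correlations. It follows that on any Kac network the entropy relaxes, up to a constant factor, exactly as fast as the discrete heat equation. The proof rests on a monotonicity formula for a reversed relative entropy along the collision history. The results hold for true Maxwellian molecules as well.
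\end{abstract}

\maketitle

\section{\bf Introduction}

Kac \cite{Kac} introduced his master equation in the hope of describing the relaxation of a gas of $N$ colliding particles by estimates that do not deteriorate as $N$ grows. For the spectral gap this hope was confirmed by Janvresse \cite{Jan} and by Carlen, Carvalho and Loss \cite{CCL}. For the entropy, which is the appropriate quantity in a large system, the situation is less favorable. Villani's lower bound on the entropy production \cite{Villani} is of order $1/N$. Einav \cite{Einav} showed that this order is essentially correct, and Gao, Wang and Xia \cite{GWX} recently proved that even the constant is optimal.

Estimates that are independent of the size appear once the gas is in contact with a heat bath. Bonetto, Loss and Vaidyanathan \cite{BLV} obtained them for a Maxwellian thermostat, and Bonetto, Geisinger, Loss and Ried \cite{BGLR} for a finite reservoir; see also \cite{BHL,Hauger}. The argument of \cite{BGLR} uses two dimension-free properties of the Gaussian measure. One is the logarithmic Sobolev inequality, in the form of Nelson's estimate, and the other is the Brascamp-Lieb inequality. Both are available because there is only one temperature, so that the reference state is a Maxwellian.

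With two temperatures the reference state is lost. Heat flows through the system, and the steady state is neither Gaussian nor explicit. How to measure the approach to such a state is a question raised at the end of \cite{BLV}. For spatially homogeneous models it has been studied in Fourier and Wasserstein metrics by Carlen, Lebowitz and Mouhot \cite{CLM}, Evans \cite{Evans}, and Bonetto, Loss and Powell \cite{BLP}. The problem is harder when the particles sit on a lattice and only the boundary is driven, as in the Kipnis-Marchioro-Presutti (KMP) model \cite{KMP}. The relaxation time then diverges with the size, and the steady state has correlations at all distances. Its large deviation functional, computed by Bertini, Gabrielli and Lebowitz \cite{BGaL}, is non-local and not convex. Hence the usual routes to functional inequalities, through convexity or through the decay of correlations, are closed.

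The closest results that we know are of two kinds. Menegaki \cite{Menegaki} and Lu \cite{Lu} proved logarithmic Sobolev inequalities for steady states of weakly anharmonic chains with a deterministic bulk, in \cite{Lu} with a dimension-free constant. On the other hand, the steady state of the harmonic chain with velocity flips is known to be a mixture of Gaussians \cite{BKLL}, and that of the KMP model a mixture of product measures \cite{DFG,GRT}. Chen, Chewi and Niles-Weed \cite{CCN} proved a dimension-free logarithmic Sobolev inequality for mixtures whose components are at bounded $\chi^2$ distance from each other. This does not apply here, since two components may differ in the temperature of a macroscopic number of particles.

In this paper we show that both Gaussian inequalities used in \cite{BGLR} survive arbitrarily far from equilibrium, with constants that are independent of the system. We now describe the models. The vector $v\in\R^n$ collects all the velocities. Collisions carry a label $\alpha$ and occur at rate $m(\dd\alpha)$. In a collision a vector $w\in\R^d$ is drawn from a reservoir distribution $q_\alpha$, an orthogonal matrix $R_\alpha\in O(n+d)$ is applied to $(v,w)$, and the last $d$ components are discarded. If $(a_\alpha\ \ b_\alpha)$ denotes the first $n$ rows of $R_\alpha$, then $v$ is replaced by $a_\alpha v+b_\alpha w$. For a collision inside the system $b_\alpha=0$, and $q_\alpha$ is irrelevant. Between collisions $\dot v=Jv$, where $J$ is an antisymmetric matrix. Writing $G(h)=\int h\,\dd G$, the master equation for the distribution $G_t$ of $v$ is
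\begin{equation}\label{eq:master}
\frac{\dd}{\dd t}G_t(h)=G_t\Big(Jv\cdot\nabla h+\int (Q_\alpha h-h)\,m(\dd\alpha)\Big),
\end{equation}
where
\[
Q_\alpha h(v)=\int h(a_\alpha v+b_\alpha w)\,q_\alpha(\dd w).
\]
We assume throughout that
\begin{equation}\label{eq:rank}
\operatorname{rank}(R_\alpha-I)\le r\quad\text{for all }\alpha,\qquad \int\|R_\alpha-I\|\,m(\dd\alpha)<\infty ,
\end{equation}
where $\|\cdot\|$ is the operator norm. The first condition says that a collision involves a bounded number of degrees of freedom. The second one allows for infinitely many grazing collisions, and the value of the integral will play no role. There are three basic examples.

\emph{Kac networks.} Here $J=0$. The pair $(v_i,v_j)$ is rotated at an arbitrary rate $\ell_{ij}$, and particle $i$ collides in the same way with its own reservoir at a rate $\ell_i\ge0$. As in \cite{BGLR}, the angle has a law $\rho$ with $\int\sin\theta\cos\theta\,\rho(\dd\theta)=0$. We have $r=2$. Kac's original model is the case of equal rates $\ell_{ij}$ and no reservoirs.

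\emph{The KMP model.} Each vertex $x$ of a graph carries a velocity $v_x\in\R^2$. At the rate attached to an edge $xy$, the vector $(v_x,v_y)\in\R^4$ is rotated uniformly at random. At some vertices $v_x$ is exchanged with a Maxwellian particle of temperature $T_x$. The energies $e_x=|v_x|^2/2$ then perform the KMP process, and $r=4$.

\emph{Harmonic crystals with noise.} For a Hamiltonian $\frac12(|p|^2+x\cdot\Phi x)$ with $\Phi>0$, the flow is of the form $\dot v=Jv$ in the variables $v=(\Phi^{1/2}x,p)$. Flips, exchanges and rotations of the momenta, as well as their collisions with thermostats, have $r\le 2$.

Collisions in three dimensions are discussed in Section~\ref{sec:boltzmann}.

\section{\bf Results}

For a probability measure $G$ and a function $h\ge0$ we set
\[
\Ent_G(h)=G(h\log h)-G(h)\log G(h).
\]
The relative entropy is $S(F|G)=\Ent_G(\dd F/\dd G)$, and it is $+\infty$ if the density does not exist. A \emph{test function} is a positive $C^1$ function $h$ such that $h$, $1/h$ and $\nabla h$ are bounded. We say that $G$ satisfies the logarithmic Sobolev inequality $\LSI(\theta)$ if
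\[
\Ent_G(h)\le\frac\theta2\,G\Big(\frac{|\nabla h|^2}{h}\Big)
\]
for all test functions. We write $\gamma_\Sigma$ for the centered Gaussian with covariance $\Sigma$, and $\gamma_T$ for the Maxwellian $\gamma_{TI}$ in any dimension. It satisfies $\LSI(T)$.

Fix $0<T_-\le T_+$ and put $\kappa=T_+/T_-$. Let $\M(T_-,T_+)$ be the class of probability measures, in any dimension, of the form
\[
G'*\gamma_{T_-},\qquad\text{where $G'$ has mean zero and satisfies }\LSI(T_+-T_-).
\]
This class contains every $\gamma_\Sigma$ with $T_-I\le\Sigma\le T_+I$, in particular every local Maxwellian at rest with temperatures in $[T_-,T_+]$. It is closed under products. By \cite{CCN}, it also contains $g*\gamma_T$ for any compactly supported $g$ of mean zero, with $T_-=T/2$ and a suitable $T_+$.

For an orthogonal projection $P$, we denote by $PF$ the image of the measure $F$ under $P$. We also set $\Ent^P_G(h)=G(h\log(h/\bar h))$, where $\bar h$ is the conditional expectation of $h$ given $(I-P)v$. This is the average entropy of $h$ in the directions of $P$, the other directions being frozen. The main theorem is as follows.

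\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $r$ and $\kappa$, with the following property. Assume that $G_0$ and all $q_\alpha$ belong to $\M(T_-,T_+)$. Let $G$ be the solution $G_t$ of \eqref{eq:master} at any time $t\ge0$, or any weak limit point of $G_t$ as $t\to\infty$. Let $P_1,\dots,P_k$ be orthogonal projections in $\R^n$ and $c_1,\dots,c_k\ge0$.
\begin{enumerate}
\item[(i)] $G$ satisfies $\LSI(CT_+)$.
\item[(ii)] If $\sum_i c_iP_i\le I$, then for every probability measure $F$,
\[
\sum_i c_i\,S(P_iF|P_iG)\le C\,S(F|G).
\]
\item[(iii)] If $\sum_i c_iP_i\ge I$, and if $G_0$ and all $q_\alpha$ are Gaussian, then for every test function $h$,
\[
\Ent_G(h)\le C\sum_i c_i\Ent_G^{P_i}(h).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
1. The constant is given in \eqref{eq:C}. It tends to $1$ as $\kappa\to1$, and for Gaussian data it grows polynomially in $\kappa$. We do not expect its dependence on $r$ and $\kappa$ to be optimal.

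2. Part (ii) is the entropy form \cite{CC} of the Brascamp-Lieb inequality
\[
G\Big(\prod_i f_i(P_iv)^{c_i}\Big)\le\prod_i G\big(f_i(P_iv)^C\big)^{c_i/C}.
\]
For the projections onto single particles, part (iii) is the approximate tensorization of entropy. This property is familiar for Gibbs measures at high temperature \cite{CMT}.

3. By Herbst's argument, every $1$-Lipschitz function $g$ satisfies $G(|g-G(g)|\ge s)\le2e^{-s^2/(2CT_+)}$. By the Poincar\'e inequality, the covariance matrix of the variables $v_i^2$ has norm at most $4CT_+^2$. The correlations in a KMP chain of length $L$, which are of order $1/L$ at all distances \cite{BGaL}, are thus as large as this bound permits.

4. The theorem does not require reservoirs. For Kac's original model with $G_0=f_0^{\otimes N}$ and $f_0\in\M(T_-,T_+)$, it says that the logarithmic Sobolev inequality propagates uniformly in $N$ and $t$. Part (i) passes to marginals and to weak limits. It therefore holds for the corresponding solution of the Kac-Boltzmann equation. It also holds with Langevin baths, which are limits of collisions with small angles.

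5. The dependence on $r$ cannot be removed. If the whole vector $v$ is exchanged at once with one of two thermostats, the steady state is $\frac12(\gamma_{T_-}+\gamma_{T_+})$. For $\kappa>1$, the function $|v|^2$ shows that its constant is at least of order $n$. Nor can the mean be arbitrary: a single reflection turns a Maxwellian centered at $y$ into a mixture whose constant is at least of order $|y|^2$.
\end{remark}

For the KMP model the theorem takes the following form.

\begin{corollary}\label{cor:kmp}
Let $\pi$ be the steady state of the KMP model on a finite connected graph, with arbitrary positive rates and at least one reservoir. Assume that all reservoir temperatures lie in $[T_-,T_+]$. Then, for every smooth positive function $h$ of the energies that is constant outside a compact set,
\[
\Ent_\pi(h)\le CT_+\,\pi\Big(\sum_x e_x\frac{(\partial_xh)^2}{h}\Big)\qquad\text{and}\qquad \Ent_\pi(h)\le C\sum_x\Ent_\pi^x(h).
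\]
Here $\Ent^x_\pi$ is the average entropy in $e_x$, the other energies being frozen, and $C$ depends only on $\kappa$.
\end{corollary}

As an application we determine how fast entropy relaxes in a spatially extended system. Let $K(t)$ be the solution of the matrix equation
\begin{equation}\label{eq:K}
\dot K=J^TK+KJ+\int(a_\alpha^TKa_\alpha-K)\,m(\dd\alpha)
\end{equation}
with $K(0)=I$, and put $k(t)=\|K(t)\|$. Thus $k(t)$ is the largest fraction of the initial energy that can remain, on average, at time $t$ when all reservoirs are at zero temperature. For a Kac network $K(t)$ is diagonal, and its entries solve the discrete heat equation
\begin{equation}\label{eq:heat}
\dot u_i=\nu\sum_j\ell_{ij}(u_j-u_i)-\nu\ell_iu_i,\qquad\nu=\int\sin^2\theta\,\rho(\dd\theta).
\end{equation}

\begin{theorem}\label{thm:decay}
Assume that all $q_\alpha$ belong to $\M(T_-,T_+)$ and that $k(t)\to0$ as $t\to\infty$. Then every solution $F_t$ of \eqref{eq:master} converges weakly to the same steady state $G_\infty$. For all $t\ge0$, with the constant of Theorem~\ref{thm:main},
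\[
\frac{k(t)}{C}\le\sup_{F_0}\frac{S(F_t|G_\infty)}{S(F_0|G_\infty)}\le C\,k(t).
\]
The supremum is over all $F_0$ with $0<S(F_0|G_\infty)<\infty$.
\end{theorem}

\begin{corollary}\label{cor:box}
Consider the Kac network on $\{1,\dots,L\}^D$, $L\ge2$, with uniform angles. Let nearest neighbors collide at rate $2$, and let the particles on two opposite faces collide at rate $2$ with reservoirs in $\M(T_-,T_+)$. Then
\[
S(F_t|G_\infty)\le3C\,e^{-\varepsilon_Lt}\,S(F_0|G_\infty),\qquad\varepsilon_L=4\sin^2\frac{\pi}{2L+2},
\]
for every $F_0$. The rate is optimal, and $C$ does not depend on $L$ or $D$.
\end{corollary}

The idea of the proof is to condition on the history of the collisions, as is done in \cite{BGLR} and \cite{BKLL}. This writes $G_t$ as the average of a random measure $\Gamma_t$ for which the inequalities are known. The entropy splits into the average entropy within $\Gamma_t$ and the entropy of the random variable $\Gamma_t(h)$. We show that the second part is at most a constant times the first. To do so we follow both the entropy of $\Gamma_t(h)$ and a relative entropy with \emph{reversed} arguments through the evolution. Each collision increases the latter by at least a fixed fraction of what it adds to the former. Since the comparison is made collision by collision, neither the size nor the relaxation time of the system enters.

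The method needs collisions that can be realized by linear maps chosen independently of the velocities. We shall see that true Maxwellian molecules have this property. This also extends the theorem of \cite{BGLR} to them, which was left as an open problem there. Hard spheres are not covered.

The paper is organized as follows. Section~\ref{sec:rep} contains the representation of $G_t$ as a mixture. Section~\ref{sec:reverse} bounds the reversed entropy by the usual one. The monotonicity formula and Theorem~\ref{thm:main} are proved in Section~\ref{sec:key}, and Theorem~\ref{thm:decay} and the corollaries in Section~\ref{sec:decay}. Section~\ref{sec:boltzmann} treats collisions in three dimensions. Two auxiliary lemmas are proved in the appendices.

\section{\bf The representation formula}\label{sec:rep}

We use the following standard facts \cite{BGL}. The property $\LSI(\theta)$ is preserved by products, by linear contractions and by weak limits, and the constants add under convolution. It implies that the covariance matrix is at most $\theta I$. By the theorem of Otto and Villani \cite{OV}, in the general form given in \cite{Gozlan}, it also implies Talagrand's inequality
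\begin{equation}\label{eq:T2}
W_2(F,G)^2\le2\theta\,S(F|G)\qquad\text{for all }F,
\end{equation}
where $W_2$ is the quadratic Wasserstein distance. In particular, every measure in $\M(T_-,T_+)$ satisfies $\LSI(T_+)$.

If $G=G'*\gamma_{T_-}\in\M(T_-,T_+)$ and $0<\tau\le T_-$, we write $G^\tau=G'*\gamma_{T_--\tau}$, so that $G=G^\tau*\gamma_\tau$. The \emph{cooled model} is the one in which $G_0$ and $q_\alpha$ are replaced by $G_0^\tau$ and $q_\alpha^\tau$. For $\tau<T_-$ its data lie in $\M(T_--\tau,T_+-\tau)$.

Suppose that $m$ is finite. Then \eqref{eq:master} describes the law of a jump process $V_t$. The times and labels of its collisions form a Poisson process, which we call the \emph{history}. Let $\Gamma_t$ be the conditional law of $V_t$ given the history, so that $G_t=\E\,\Gamma_t$.

\begin{lemma}[Representation formula]\label{lem:rep}
Let $m$ be finite, and let $W$ be the vector of all reservoir velocities used up to time $t$. There are matrices $A_t$ and $B_t$, depending only on the history, such that
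\begin{equation}\label{eq:rep}
V_t=A_tV_0+B_tW,\qquad A_tA_t^T+B_tB_t^T=I .
\end{equation}
If $G_0$ and all $q_\alpha$ lie in $\M(T_-,T_+)$, then so does $\Gamma_t$, and $\Gamma_t^\tau$ is the conditional law in the cooled model. If these data are Gaussian, then $\Gamma_t$ is Gaussian.
\end{lemma}

\begin{proof}
Free motion multiplies $A$ and $B$ on the left by an orthogonal matrix. A collision replaces $A$ by $a_\alpha A$, and $B$ by $(a_\alpha B\ \ b_\alpha)$. Since $a_\alpha a_\alpha^T+b_\alpha b_\alpha^T=I$, we get \eqref{eq:rep} by induction. Thus $\Gamma_t$ is the image of a product of measures in $\M(T_-,T_+)$ under the matrix $(A_t\ \ B_t)$. This matrix is a contraction and maps $\gamma_\tau$ to $\gamma_\tau$ for every $\tau$. The remaining claims follow.
\end{proof}

Conditioning on the first collision shows that $\E[A_t^TK(0)A_t]$ solves \eqref{eq:K}, for any initial matrix $K(0)$.

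If $m$ is infinite, we define the evolution as the limit $\epsilon\to0$ of those with $m$ restricted to $\{\|R_\alpha-I\|>\epsilon\}$. To see that the limit exists, fix $V_0$ and use the same history and reservoir velocities for all $\epsilon$. A collision moves $v$ by at most $\|R_\alpha-I\|(|v|+|w|)$, and the later evolution does not increase distances. By \eqref{eq:rep}, the second moments are bounded uniformly in $\epsilon$. Hence \eqref{eq:rank} implies that $V_t$ and $A_t$ converge in $L^1$.

The next lemma is the only place where the rank is used.

\begin{lemma}[Invariant minorant]\label{lem:minorant}
Let $\Gamma\in\M(T_-,T_+)$, and let $R$ be an orthogonal matrix with $\operatorname{rank}(R-I)\le r$. There is an $R$-invariant probability measure $\Xi$ such that
\[
\Gamma\ge\delta(\kappa)\,\Xi,\qquad\delta(\kappa)=2^{-r/2}e^{-r(\kappa-1)} .
\]
If $\Gamma$ is Gaussian, one may take $\delta(\kappa)=(4\kappa-2)^{-r/2}$.
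\end{lemma}

\begin{proof}
Let $H$ be the range of $R-I$ and $j\le r$ its dimension. Then $R$ preserves $H$ and is the identity on $H^\perp$. Write $v=v_1+v_2$ with $v_1\in H$ and $v_2\in H^\perp$. Let $X=X_1+X_2$ have the law $\Gamma'$, where $\Gamma=\Gamma'*\gamma_{T_-}$. Since $|v_1-X_1|^2\le2|v_1|^2+2|X_1|^2$, the density of $\Gamma$ satisfies
\begin{align*}
\Gamma(v)&=\E\big[\gamma_{T_-}(v_1-X_1)\,\gamma_{T_-}(v_2-X_2)\big]\\
&\ge2^{-j/2}\,\gamma_{T_-/2}(v_1)\,\E\big[e^{-|X_1|^2/T_-}\gamma_{T_-}(v_2-X_2)\big].
\end{align*}
The right side depends on $v_1$ only through $|v_1|$, so it is $R$-invariant. Its mass is $2^{-j/2}\,\E\, e^{-|X_1|^2/T_-}$. The vector $X_1$ is centered, with covariance at most $(\kappa-1)T_-I$. By Jensen's inequality, the expectation is at least $e^{-j(\kappa-1)}$. If $X$ is Gaussian, it is at least $(2\kappa-1)^{-j/2}$.
\end{proof}

\section{\bf The reverse hypercontractive estimate}\label{sec:reverse}

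A measure $G'*\gamma_\tau$ is an average of translates of $\gamma_\tau$. We show that a perturbation of it can be produced by perturbing these translates, without changing the law of their centers, at a comparable cost in entropy. The shift in the proof is the one behind Wang's Harnack inequality \cite{Wang}.

\begin{lemma}\label{lem:shift}
Let $G=G'*\gamma_\tau$, where $G'$ satisfies $\LSI(\lambda\tau)$ with $\lambda\ge0$, and let $S(F|G)<\infty$. On some probability space there are a random vector $X$ with law $G'$ and a random probability measure $p$ such that
\[
F=\E\,p(\cdot-X)\qquad\text{and}\qquad\E\,S(p|\gamma_\tau)\le(1+\lambda)\,S(F|G).
\]
\end{lemma}

\begin{proof}
If $\lambda=0$, then $G'$ is a point mass and there is nothing to prove. Otherwise, let $(X_1,V)$ have the joint law
\[
\frac{\dd F}{\dd G}(v)\,G'(\dd x)\,\gamma_\tau(v-x)\,\dd v .
\]
Then $V$ has the law $F$. Let $F'$ be the law of $X_1$, and let $p_1$ be the conditional law of $V-X_1$ given $X_1$. The chain rule for the entropy gives
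\begin{equation}\label{eq:chain}
S(F|G)=S(F'|G')+\E\,S(p_1|\gamma_\tau).
\end{equation}
By \eqref{eq:T2}, there is a vector $X$ with law $G'$ such that $y=X_1-X$ satisfies $\E|y|^2\le2\lambda\tau S(F'|G')$. We take $X$ conditionally independent of $V$ given $X_1$. Let $p$ be the conditional law of $V-X$ given $(X,X_1)$. Then $F=\E\,p(\cdot-X)$, and $p$ is the translate of $p_1$ by $y$.

The mean $\bar p_1$ of $p_1$ satisfies $|\bar p_1|^2\le2\tau S(p_1|\gamma_\tau)$, again by \eqref{eq:T2}. Using $2\bar p_1\cdot y\le\lambda|\bar p_1|^2+|y|^2/\lambda$, we obtain
\[
S(p|\gamma_\tau)=S(p_1|\gamma_\tau)+\frac{\bar p_1\cdot y}{\tau}+\frac{|y|^2}{2\tau}\le(1+\lambda)\Big[S(p_1|\gamma_\tau)+\frac{|y|^2}{2\lambda\tau}\Big].
\]
Taking expectations and using \eqref{eq:chain} proves the lemma.
\end{proof}

\begin{corollary}[Bound on the reversed entropy]\label{cor:reverse}
Let $G$ be as in Lemma~\ref{lem:shift}. For every test function $h$,
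\[
G(h)\Big[\log G(h)-G'\big(\log(h*\gamma_\tau)\big)\Big]\le\lambda\Ent_G(h).
\]
\end{corollary}

\begin{proof}
By homogeneity we may assume that $G(h)=1$. We apply the lemma to $F=hG$. The Gibbs variational principle gives
\[
\log(h*\gamma_\tau)(X)\ge\int\log h(X+z)\,p(\dd z)-S(p|\gamma_\tau).
\]
The expectation of the right side is at least $F(\log h)-(1+\lambda)S(F|G)=-\lambda S(F|G)$.
\end{proof}

When $G(h)=1$, the left side in the corollary is the entropy of $G'$ relative to $(h*\gamma_\tau)G'$, with the unperturbed measure in the first argument. For Gaussian $G'$, the corollary also follows from Borell's reverse hypercontractive inequality \cite{Borell}.

\section{\bf The key entropy bound}\label{sec:key}

Until the proof of Theorem~\ref{thm:main}, the measure $m$ is finite and all data lie in $\M(T_-,T_+)$. For a positive random variable $Z$ we write $\Ent(Z)=\E[Z\log Z]-\E Z\log\E Z$. Since $G_t=\E\,\Gamma_t$,
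\begin{equation}\label{eq:split}
\Ent_{G_t}(h)=\Ent\big(\Gamma_t(h)\big)+\E\Ent_{\Gamma_t}(h).
\end{equation}
Our aim is to prove the following theorem.

\begin{theorem}[Entropy bound]\label{thm:key}
For every $t\ge0$ and every test function $h$,
\begin{equation}\label{eq:key}
\Ent_{G_t}(h)\le C_0(\kappa)\,\E\Ent_{\Gamma_t}(h),\qquad C_0(\kappa)=1+\frac{\kappa^2-1}{\delta(\kappa+1)} .
\end{equation}
\end{theorem}

The main step is to control the first term in \eqref{eq:split} by the reversed entropy. We use the function
\[
D(x,y)=x\log\frac xy-x+y\ge0,\qquad x,y>0 .
\]
Note that $D(x,e^z)$ is convex in $z$.

\begin{lemma}[Monotonicity formula]\label{lem:mono}
For every $t\ge0$ and every test function $h$,
\[
\delta(\kappa)\Ent\big(\Gamma_t(h)\big)\le\E\Big[\Gamma_t(h)\big(\log\Gamma_t(h)-\Gamma_t(\log h)\big)\Big].
\]
\end{lemma}

\begin{proof}
We first replace $V_s$ by $e^{(t-s)J}V_s$ for $0\le s\le t$. This removes the drift and does not change $V_t$. The matrices $R_\alpha$ are conjugated by orthogonal matrices that depend on $s$, so the ranks in \eqref{eq:rank} are unchanged. We suppress the dependence on $s$ in the notation. Now $\Gamma_s$ is a pure jump process, which jumps from $\Gamma$ to the measure $g\mapsto\Gamma(Q_\alpha g)$ at rate $m(\dd\alpha)$.

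Let $h_s(v)=\E[h(V_t)\,|\,V_s=v]$. This function lies between $\inf h$ and $\sup h$, and
\[
\partial_sh_s=-\int(Q_\alpha h_s-h_s)\,m(\dd\alpha).
\]
We follow the two processes
\[
Z_s=\Gamma_s(h_s),\qquad Y_s=\Gamma_s(\log h_s),
\]
and omit the index $s$. At a collision with label $\alpha$ they jump to $Z^\alpha=\Gamma(Q_\alpha h_s)$ and $Y^\alpha=\Gamma(Q_\alpha\log h_s)$. To describe the motion between collisions, we work on $\R^{n+d}$ and put
\[
\widehat\Gamma_\alpha=\Gamma\otimes q_\alpha,\qquad \hat h(v,w)=h_s(v),\qquad u_\alpha=\frac{\hat h\circ R_\alpha}{\hat h}.
\]
Then $Y^\alpha-Y=\widehat\Gamma_\alpha(\log u_\alpha)$, and between collisions
\[
\dot Z=-\int(Z^\alpha-Z)\,m(\dd\alpha),\qquad\dot Y=-\int\widehat\Gamma_\alpha(u_\alpha-1)\,m(\dd\alpha).
\]
All these quantities are bounded, and $Z$ is bounded away from zero. Adding the contributions of the jumps and of the motion between them, we see that $\E Z$ is constant and that, for almost every $s$,
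\begin{align}
\frac{\dd}{\dd s}\E[Z\log Z]&=\E\int D(Z^\alpha,Z)\,m(\dd\alpha),\label{eq:d1}\\
\frac{\dd}{\dd s}\E[ZY]&=\E\int\widehat\Gamma_\alpha\big(Z^\alpha\log u_\alpha-Zu_\alpha+Z\big)\,m(\dd\alpha).\notag
\end{align}
Subtracting the second identity from the first yields
\begin{equation}\label{eq:d2}
\frac{\dd}{\dd s}\E\big[Z(\log Z-Y)\big]=\E\int\widehat\Gamma_\alpha\big(D(Z^\alpha,Zu_\alpha)\big)\,m(\dd\alpha).
\end{equation}
Here $Z$ and $Z^\alpha$ are constants with respect to the integration $\widehat\Gamma_\alpha$.

The measure $\widehat\Gamma_\alpha$ belongs to $\M(T_-,T_+)$ by Lemma~\ref{lem:rep}. By Lemma~\ref{lem:minorant}, we have $\widehat\Gamma_\alpha\ge\delta(\kappa)\Xi$ for some $R_\alpha$-invariant probability measure $\Xi$. The invariance implies that $\Xi(\log u_\alpha)=0$. Since $D\ge0$, Jensen's inequality gives
\[
\widehat\Gamma_\alpha\big(D(Z^\alpha,Zu_\alpha)\big)\ge\delta(\kappa)\,\Xi\big(D(Z^\alpha,Ze^{\log u_\alpha})\big)\ge\delta(\kappa)\,D(Z^\alpha,Z).
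\]
Comparing \eqref{eq:d1} and \eqref{eq:d2}, we conclude that
\[
\E\big[Z_s(\log Z_s-Y_s)\big]-\delta(\kappa)\Ent(Z_s)
\]
is nondecreasing in $s$. At $s=0$ the variable $Z_0$ is not random, and $\log Z_0\ge Y_0$ by Jensen's inequality. Hence this expression is nonnegative at $s=t$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
If $\kappa=1$, then $\Gamma_t=\gamma_{T_-}$ and the claim is trivial. Otherwise we choose $\tau=T_-/\kappa$, so that
\begin{equation}\label{eq:tau}
\frac{T_+-\tau}{T_--\tau}=\kappa+1,\qquad\frac{T_+-\tau}{\tau}=\kappa^2-1 .
\end{equation}
We apply Lemma~\ref{lem:mono} to the cooled model and the test function $h*\gamma_\tau$. Since $\Gamma_t^\tau(h*\gamma_\tau)=\Gamma_t(h)$, this gives
\[
\delta(\kappa+1)\Ent\big(\Gamma_t(h)\big)\le\E\Big[\Gamma_t(h)\Big(\log\Gamma_t(h)-\Gamma_t^\tau\big(\log(h*\gamma_\tau)\big)\Big)\Big].
\]
The measure $\Gamma_t^\tau$ satisfies $\LSI(T_+-\tau)$. By Corollary~\ref{cor:reverse}, the right side is at most $(\kappa^2-1)\,\E\Ent_{\Gamma_t}(h)$. Inserting this in \eqref{eq:split} completes the proof.
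\end{proof}

For parts (ii) and (iii) of Theorem~\ref{thm:main} we need an inequality for Gaussians. Given an $n\times n$ matrix $A$ with $\|A\|\le1$ and a probability measure $p$, let $N_Ap$ be the law of $AY+\sqrt\tau\,(I-AA^T)^{1/2}\xi$. Here $Y$ has the law $p$, and $\xi$ is an independent standard Gaussian vector.

\begin{lemma}[Gaussian entropy inequality]\label{lem:gauss}
For every random matrix $A$ with $\|A\|\le1$ and every $p$ with $S(p|\gamma_\tau)<\infty$,
\[
\E\,S(N_Ap|\gamma_\tau)\le\big\|\E[A^TA]\big\|\,S(p|\gamma_\tau).
\]
\end{lemma}

This is essentially the inequality that \cite{BGLR} obtains by combining Nelson's estimate with the Brascamp-Lieb inequality. A proof following \cite{BHL} is given in Appendix~\ref{app:gauss}. For a projection $P$ we have $S(N_Pp|\gamma_\tau)=S(Pp|P\gamma_\tau)$. Normalizing the weights, we get as a special case
\begin{equation}\label{eq:BL}
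\sum_ic_i\,S(P_ip|P_i\gamma_\tau)\le\Big\|\sum_ic_iP_i\Big\|\,S(p|\gamma_\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We put $\tau=T_-/\kappa$ and
\begin{equation}\label{eq:C}
\lambda_*=(\kappa^2-1)\,C_0(\kappa+1),\qquad C=\max\{\kappa\, C_0(\kappa),\,1+\lambda_*\}.
\end{equation}
Suppose first that $m$ is finite and $G=G_t$. Since $\Gamma_t$ satisfies $\LSI(T_+)$, Theorem~\ref{thm:key} shows that $G$ satisfies $\LSI(C_0(\kappa)T_+)$. We apply the same result to the cooled model and use \eqref{eq:tau}. It follows that
\begin{equation}\label{eq:decomp}
G=G^\tau*\gamma_\tau,\qquad\text{where $G^\tau$ satisfies }\LSI(\lambda_*\tau).
\end{equation}
For $\kappa=1$ this is trivial. Moreover, $G$ is a convolution with $\gamma_{T_-}$, and its second moment is at most $nT_+$. For Gaussian data, $G=\E\,\gamma_\Sigma$ with a random matrix $T_-I\le\Sigma\le T_+I$, and \eqref{eq:key} holds with $\Gamma_t=\gamma_\Sigma$.

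A general $G$ as in the theorem is a weak limit of measures of this kind. By tightness we may assume that the factors in the convolutions converge as well, and that the matrices $\Sigma$ converge in law. All the properties just listed then pass to the limit. In particular, (i) holds.

To prove (ii), we apply Lemma~\ref{lem:shift} to \eqref{eq:decomp}. Then $F$ and $G$ are averages of the translates of $p$ and of $\gamma_\tau$ by the same random vector $X$. By the joint convexity of the relative entropy and \eqref{eq:BL},
\[
\sum_ic_iS(P_iF|P_iG)\le\E\sum_ic_iS(P_ip|P_i\gamma_\tau)\le\E\,S(p|\gamma_\tau)\le(1+\lambda_*)S(F|G).
\]

To prove (iii), we fix $\Sigma$ and pass to the standard Gaussian variable $z=\Sigma^{-1/2}v$. Let $\tilde P_i$ be the orthogonal projection onto $\Sigma^{-1/2}\operatorname{Ran}P_i$. Conditioning on $(I-P_i)v$ is the same as conditioning on $(I-\tilde P_i)z$. The matrix $T_-\Sigma^{-1/2}P_i\Sigma^{-1/2}$ is nonnegative, has norm at most one, and has the same range as $\tilde P_i$. It is therefore bounded above by $\tilde P_i$, and
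\[
\sum_ic_i\tilde P_i\ge T_-\Sigma^{-1}\ge\kappa^{-1}I .
\]
Now \eqref{eq:BL}, applied to the projections $I-\tilde P_i$, gives
\[
\sum_ic_i\big[\Ent_{\gamma_\Sigma}(h)-\Ent_{\gamma_\Sigma}^{P_i}(h)\big]\le\Big(\sum_ic_i-\kappa^{-1}\Big)\Ent_{\gamma_\Sigma}(h).
\]
In other words, $\Ent_{\gamma_\Sigma}(h)\le\kappa\sum_ic_i\Ent^{P_i}_{\gamma_\Sigma}(h)$. Finally,
\begin{equation}\label{eq:var}
\Ent^P_G(h)=\inf_g\,G\big(D(h,g)\big),
\end{equation}
where $g$ runs over the positive functions of $(I-P)v$. This is a concave function of $G$, so $\E\Ent^{P_i}_{\gamma_\Sigma}(h)\le\Ent^{P_i}_G(h)$. Together with \eqref{eq:key} this proves (iii).
\end{proof}

\section{\bf Relaxation. Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

We begin with a comparison of two solutions. We allow for a projection, which will be needed in the next section.

\begin{lemma}\label{lem:contract}
Assume that all $q_\alpha$ lie in $\M(T_-,T_+)$, and let $0<\tau\le T_-$. Let $G_0=G'*\gamma_\tau$, where $G'$ satisfies $\LSI(\lambda\tau)$. Then, for every $F_0$ with $S(F_0|G_0)<\infty$ and every orthogonal projection $P$,
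\[
S(PF_t|PG_t)\le(1+\lambda)\,\big\|\E[A_t^TPA_t]\big\|\,S(F_0|G_0).
\]
\end{lemma}

\begin{proof}
The relative entropy is lower semicontinuous under weak convergence, so we may assume that $m$ is finite. Take $X$ and $p$ from Lemma~\ref{lem:shift}, independent of the history and of the reservoirs. We write $V_0=X+Y$, where $Y$ has the conditional law $p$ given $(X,p)$. We also write the reservoir velocities as $W=W'+\sqrt\tau\,\xi$, with an independent standard Gaussian vector $\xi$. By \eqref{eq:rep},
\[
V_t=(A_tX+B_tW')+(A_tY+\sqrt\tau\,B_t\xi).
\]
We condition on $X$, $p$, $W'$ and the history. Then the first bracket is fixed, and the second one has the law $N_{A_t}p$. Replacing $p$ by $\gamma_\tau$ turns $F_t$ into $G_t$, and turns the law of the second bracket into $\gamma_\tau$. The measures $N_{A_t}p$ and $N_{PA_t}p$ have the same image under $P$. By joint convexity, and since taking images decreases the relative entropy,
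\[
S(PF_t|PG_t)\le\E\,S(N_{PA_t}p|\gamma_\tau).
\]
As $A_t$ is independent of $p$, the claim follows from Lemmas~\ref{lem:gauss} and~\ref{lem:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Two processes with the same history and the same reservoir velocities differ by $A_t(V_0-\tilde V_0)$. Hence the evolution multiplies squared Wasserstein distances by at most $k(t)$. By the contraction principle there is a steady state $G_\infty$ with finite second moment. Since $A_t\to0$ in probability, every solution converges to it weakly. In particular, $G_\infty$ is the limit of the solution starting from $\gamma_{T_-}$, and it has the properties listed in the proof of Theorem~\ref{thm:main}. The upper bound follows from \eqref{eq:decomp} and Lemma~\ref{lem:contract}, with $G_0=G_\infty$ and $P=I$.

For the lower bound, let $F_0$ be the translate of $G_\infty$ by a vector $y\ne0$. Since $G_\infty$ is a convolution with $\gamma_{T_-}$, joint convexity gives $S(F_0|G_\infty)\le|y|^2/(2T_-)$. At time $t$ the process is the sum of $A_ty$ and a vector with law $G_\infty$. By the triangle inequality,
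\[
W_2(F_t,G_\infty)\ge\big(y\cdot K(t)y\big)^{1/2}-2(nT_+)^{1/2}.
\]
By \eqref{eq:T2}, we have $S(F_t|G_\infty)\ge W_2(F_t,G_\infty)^2/(2C_0(\kappa)T_+)$. We let $y\to\infty$ along a top eigenvector of $K(t)$. This shows that the supremum is at least $k(t)/(\kappa\, C_0(\kappa))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kmp}]
In this model $K(t)$ is a multiple $u_x(t)$ of the identity at each vertex. A rotation on an edge replaces $u_x$ and $u_y$ by their mean, and an exchange with a reservoir replaces $u_x$ by zero. Thus $u$ solves a heat equation with absorption on a finite connected graph, and $k(t)\to0$. Hence $\pi$ is the law of the energies under $G_\infty$.

The first inequality is Theorem~\ref{thm:main}(i), because $|\nabla_{v_x}h|^2=2e_x(\partial_xh)^2$. The second one follows from part (iii) with the projections onto single vertices. Indeed, restricting the infimum in \eqref{eq:var} to functions of the energies can only increase it.
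\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
Here $\nu=1/2$, and the solution of \eqref{eq:heat} with $u(0)=1$ depends only on the coordinate $x$ normal to the two faces. With $\phi=\pi/(2L+2)$, it is
\[
u_x(t)=\frac2{L+1}\sum_{1\le j\le L,\ j\text{ odd}}\cot(j\phi)\,\sin(2j\phi x)\,e^{-4t\sin^2(j\phi)} .
\]
The $j$th coefficient is at most $4/(\pi j)$, and $4\sin^2(j\phi)\ge(2j/\pi)^2\varepsilon_L$. For $\varepsilon_Lt\ge1$ this gives $u_x(t)\le2e^{-\varepsilon_Lt}$. For $\varepsilon_Lt\le1$ we have $u_x(t)\le1\le3e^{-\varepsilon_Lt}$. Comparison with the first eigenfunction gives $\max_xu_x(t)\ge e^{-\varepsilon_Lt}$. Now we apply Theorem~\ref{thm:decay}.
\end{proof}

\section{\bf Boltzmann-Kac collisions}\label{sec:boltzmann}

We now take velocities in $\R^3$. A collision preserves the total momentum $s=v_i+v_j$ and the length of the relative velocity $u=v_i-v_j$. It turns $u$ by an angle $\theta$, with a uniformly distributed azimuth. We put $x=\sin^2(\theta/2)$. For Maxwellian molecules, deflections occur at a rate $\sigma(x)\,\dd x$ that does not depend on $|u|$. We assume that
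\begin{equation}\label{eq:sigma}
\sigma\ge0\text{ is nonincreasing on }(0,1),\qquad\int_0^1\sqrt x\,\sigma(x)\,\dd x<\infty .
\end{equation}
The collisions considered in \cite{BGLR} correspond to $\sigma(x)=1/(2\sqrt x)$. The following lemma is proved in Appendix~\ref{app:maxwell}.

\begin{lemma}\label{lem:maxwell}
True Maxwellian molecules, that is, particles that repel each other through a potential proportional to the inverse fourth power of their distance, satisfy \eqref{eq:sigma}.
\end{lemma}

Since $\theta$ is measured from the direction of $u$, the usual parametrizations of a collision depend on the velocities. This was the obstacle in \cite{BGLR}. It can be removed by a different parametrization.

\begin{lemma}\label{lem:rotation}
Assume \eqref{eq:sigma}. There is a conjugation invariant measure $m_\sigma$ on $SO(3)$, with $\int\|O-I\|\,m_\sigma(\dd O)<\infty$, which has the following property. For every $u\ne0$, the jumps $u\mapsto Ou$ at rate $m_\sigma(\dd O)$ have the deflection rate $\sigma(x)\,\dd x$ and a uniform azimuth.
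\end{lemma}

\begin{proof}
If $O$ is the rotation by an angle $\psi\in[0,\pi]$ about a unit vector $e$, then the deflection of $u$ is given by
\begin{equation}\label{eq:x}
x=\sin^2(\psi/2)\,\Big(1-\frac{(e\cdot u)^2}{|u|^2}\Big).
\end{equation}
For a Haar distributed rotation, $x$ is uniform on $(0,1)$. Given $a\in(0,1]$, we modify this rotation by keeping its axis and multiplying $\sin^2(\psi/2)$ by $a$. The resulting random rotation $O_a$ has a conjugation invariant law, so the azimuth is uniform. By \eqref{eq:x}, its deflection $x$ is uniform on $(0,a)$. Moreover, $\|O_a-I\|\le2\sqrt a$.

Since $\sigma$ is nonincreasing, there is a measure $\beta$ on $(0,1]$ with $\sigma(x)=\beta((x,1])$ for almost every $x$. The measure $m_\sigma=\int a\operatorname{Law}(O_a)\,\beta(\dd a)$ has the required deflection rate. The integrability follows from $\int a^{3/2}\beta(\dd a)=\frac32\int\sqrt x\,\sigma(x)\,\dd x$.
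\end{proof}

The map $(v_i,v_j)\mapsto\frac12(s+Ou,\,s-Ou)$ is orthogonal. It differs from the identity by a matrix of rank at most $2$ and of norm $\|O-I\|$. Hence these collisions are of the form \eqref{eq:master} and satisfy \eqref{eq:rank}.

Put $\nu_\sigma=\int_0^1x\,\sigma(x)\,\dd x$. By conjugation invariance, $\int(I-O)\,m_\sigma(\dd O)=2\nu_\sigma I$. A collision changes $|v_i|^2$ by $\frac12s\cdot(O-I)u$, and $s\cdot u=|v_i|^2-|v_j|^2$. Thus the average rate of change of $|v_i|^2$ is $\nu_\sigma(|v_j|^2-|v_i|^2)$. It follows that \eqref{eq:K} preserves the matrices that are a multiple $u_i$ of the identity on each particle. On them it reduces to \eqref{eq:heat} with $\nu=\nu_\sigma$.

\begin{theorem}\label{thm:boltzmann}
Assume \eqref{eq:sigma}. Then Theorems~\ref{thm:main} and~\ref{thm:decay} hold, with $r=2$, for every network of three-dimensional Maxwellian molecules.

Consider moreover an isolated gas that consists of a system of $M$ particles and a reservoir of $N$ particles. Let each pair made of one particle from each group collide with the weight $\ell_{ij}=\mu/N$, the weights within the two groups being arbitrary. If $F_0=f_0\otimes\gamma_T$, then the marginal $f_t$ of the system satisfies
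\[
S(f_t|\gamma_T)\le\Big[\frac M{N+M}+\frac N{N+M}\,e^{-\mu\nu_\sigma t(N+M)/N}\Big]S(f_0|\gamma_T).
\]
\end{theorem}

\begin{proof}
The first statement follows from the preceding discussion. For the second, we apply Lemma~\ref{lem:contract} with $G_0=\gamma_T$, $\tau=T$ and $\lambda=0$, and with the projection $P$ onto the system. The matrix $\E[A_t^TPA_t]$ equals $u_SI$ on the system and $u_RI$ on the reservoir, where
\[
\dot u_S=\mu\nu_\sigma(u_R-u_S),\qquad\dot u_R=\mu\nu_\sigma\frac MN(u_S-u_R),
\]
with $u_S(0)=1$ and $u_R(0)=0$. Then $0\le u_R\le u_S$, and $u_S$ is the bracket in the theorem.
\end{proof}

\appendix

\section{\bf The Gaussian entropy inequality}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
By scaling we may take $\tau=1$, and we write $\gamma=\gamma_1$. If $p=h\gamma$, then $N_Ap=(M_Ah)\gamma$, where
\[
M_Ah(x)=\int h\big(A^Tx+(I-A^TA)^{1/2}z\big)\,\gamma(\dd z).
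\]
By truncation and lower semicontinuity, we may assume that $h$ and $1/h$ are bounded. We have $M_AM_B=M_{AB}$. Hence $M_A$ commutes with the Ornstein-Uhlenbeck semigroup $U_s=M_{e^{-s}I}$.

Let $\mathcal I(g)=\gamma(|\nabla g|^2/g)$ be the Fisher information. For $g=U_sh$ with $s>0$, we have $\nabla M_Ag=M_A(A\nabla g)$. By Schwarz's inequality and the invariance of $\gamma$,
\[
\E\,\mathcal I(M_Ag)\le\gamma\Big(\frac{\nabla g\cdot\E[A^TA]\nabla g}{g}\Big)\le\big\|\E[A^TA]\big\|\,\mathcal I(g).
\]
We integrate over $s$ and use the identity $\Ent_\gamma(h)=\int_0^\infty\mathcal I(U_sh)\,\dd s$, for $h$ and for $M_Ah$. This gives the lemma.
\end{proof}

\section{\bf Proof of Lemma~\ref{lem:maxwell}}\label{app:maxwell}

\begin{proof}
By classical scattering theory, the deflection angle is $\theta=\pi-2\chi$, where
\[
\chi=\int_0^{y_0}\big(1-y^2-y^4/z^2\big)^{-1/2}\,\dd y
\]
and $y_0$ is the positive zero of the bracket. The parameter $z$ is a constant times $|u|$ times the square of the impact parameter. The flux of incoming particles is proportional to $\dd z$, and $x=\cos^2\chi$. Thus $\sigma$ is proportional to $|\dd z/\dd x|$. For the monotonicity it suffices to show that $x$ is a decreasing convex function of $z$.

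Define $\epsilon>0$ by $z^{-2}=\epsilon(1+\epsilon)$. Then the bracket factors as $(1-(1+\epsilon)y^2)(1+\epsilon y^2)$. The substitution $y=\sin\phi/\sqrt{1+\epsilon}$ gives
\[
\chi=\int_0^{\pi/2}\sqrt{g}\,\dd\phi,\qquad g=\frac1{1+c\epsilon},\qquad c=1+\sin^2\phi\in[1,2].
\]
For fixed $\phi$, solving for $z$ yields
\[
z=c\,g\,\big[1-(2-c)g-(c-1)g^2\big]^{-1/2},\qquad0<g<1 .
\]
This is a power series in $g$ with nonnegative coefficients. Hence $z$ is increasing and convex in $g$, and $g$ is increasing and concave in $z$.

By Schwarz's inequality, $\chi^2$ is the infimum of $\int g/f\,\dd\phi$ over all positive probability densities $f$ on $(0,\pi/2)$. Therefore $\chi^2$ is an increasing concave function of $z$. The function $\eta\mapsto\cos^2\sqrt\eta$ has the derivative $-\sin(2\sqrt\eta)/(2\sqrt\eta)$, so it is decreasing and convex on $[0,\pi^2/4]$. It follows that $x$ is decreasing and convex in $z$.

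Finally, $\sqrt x=\cos\chi=O(\epsilon)=O(z^{-2})$ as $z\to\infty$. Hence $\int_0^\infty\sqrt x\,\dd z$ is finite, which is the second condition in \eqref{eq:sigma}.
\end{proof}

\end{document}
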